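\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Failure of the Bardos-Tartar property]
{On the failure of the Bardos-Tartar property for axisymmetric Navier-Stokes flows with no-slip walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for axisymmetric swirl-free Navier-Stokes flows in any bounded Lipschitz ring with no-slip walls, the energy at every positive time is bounded independently of the initial data. Hence the range of the solution semigroup is relatively compact and nowhere dense, and every solution outside the global attractor has a finite life span backward in time. The Bardos-Tartar density property, recently established for the 2D periodic Navier-Stokes equations by Barnes-Liew-Titi \cite{BLT}, therefore fails for a globally well-posed Navier-Stokes problem. This problem behaves instead like the one-dimensional models of Kukavica-Malcok \cite{KM} and Guo-Titi \cite{GT}. We also show that the radius of the attractor is of smaller order than the Grashof number, and that for flows with swirl the energy bound depends on the data only through the initial swirl. The proof combines a virial identity with a Lagrangian estimate of the vorticity flux from the wall.
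\end{abstract}

\maketitle

\section{Introduction}
Consider the Navier-Stokes equations (NSE) in a ring-shaped container $\Omega\subset\mathbb R^3$ with no-slip walls:
\begin{align}\label{NSE}
\begin{cases}
\partial_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\quad \dv u=0 &\text{in }\Omega,\\
u=0 &\text{on }\partial\Omega,
\end{cases}
\end{align}
where $\nu>0$, the force $f$ does not depend on time, and $u(0)=u_0$. In cylindrical coordinates $(r,\theta,z)$ the container is $\Omega=\{(r,z)\in D\}$, where $D$ is any bounded Lipschitz domain whose closure lies in the half-plane $r>0$. Examples are a solid torus, and the gap between two coaxial cylinders of finite height. A field $u=u_re_r+u_\theta e_\theta+u_ze_z$ is axisymmetric if its three components are independent of $\theta$, and $u_\theta$ is its swirl.

Let
\begin{align*}
&\mathcal V:=\{\varphi\in H^1_0(\Omega)^3:\ \dv\varphi=0,\ \varphi\text{ is axisymmetric}\},\\
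&V:=\{\varphi\in\mathcal V:\ \varphi_\theta=0\},
\end{align*}
with the norm $\|\varphi\|=|\nabla\varphi|_2$, where $|\cdot|_p$ is the $L^p$-norm. Let $\mathcal H$ and $H$ be their closures in $L^2(\Omega)^3$. A force $f\in V'$ is identified with $-\Delta g$, where $g\in V$ is its Riesz representative, and likewise for $\mathcal V'$.

Since $r$ is bounded away from zero, axisymmetric fields satisfy the planar Ladyzhenskaya inequality, and (\ref{NSE}) has the same theory as the 2D NSE (see \cite{CF,Lad,Temam}). For $f\in V'$ and $u_0\in H$ there is a unique weak solution $u(t)=S(t)u_0$ in $C([0,\infty);H)\cap L^2_{loc}([0,\infty);V)$. It satisfies the energy equality and depends continuously on $u_0$. A solution defined for all $t\in\mathbb R$ is said to be \emph{global}, and the values of the bounded global solutions form the global attractor $\mathcal A$. The same holds with $\mathcal H,\mathcal V$ in place of $H,V$. Our main result is the following.

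\begin{theorem}\label{main}
Let $\nu>0$ and $f\in V'$.
\begin{enumerate}[(i)]
\item There is a constant $C$, depending only on $D$, such that
\begin{align}\label{universal}
|S(t)u_0|_2\leq \frac{C}{\nu}\|f\|_{V'}+C\nu\, e^{C\Phi(\nu t)},\qquad
\Phi(t):=\frac{\log^2(2+1/t)}{t^2},
\end{align}
for all $u_0\in H$ and $t>0$. For every $t>0$ the set $S(t)H$ is relatively compact, and thus nowhere dense, in $H$.
\item If $u_0\in H\setminus\mathcal A$, then $u_0\notin S(t)H$ for all sufficiently large $t$. In particular, every global solution lies on the global attractor.
\end{enumerate}
\end{theorem}

The question behind this theorem goes back to Bardos and Tartar \cite{BT}, who conjectured that the semigroup of the 2D NSE has dense range in the energy space, as the linear Stokes semigroup does. In the periodic case, Constantin, Foias, Kukavica and Majda \cite{CFKM} showed that the data of global solutions with at most exponential backward growth are dense in a weaker topology. Barnes, Liew and Titi \cite{BLT} have recently proved the periodic conjecture, together with the hyperviscous version proposed in \cite{GT}.

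The opposite behavior occurs for some one-dimensional equations with a Burgers nonlinearity. Kukavica and Malcok \cite{KM} proved that the Kuramoto-Sivashinsky equation has no global solutions off its attractor. Guo and Titi \cite{GT} proved the same for a KdV-Burgers-Sivashinsky equation, and deduced that its semigroup has bounded range. They attributed the difference from the 2D NSE to the different cascades: the Burgers nonlinearity sends energy to small scales, whereas the enstrophy balance prevents this in 2D periodic flow.

To our knowledge, Theorem \ref{main} is the first result that places an incompressible Navier-Stokes problem in the second group. One might have expected this problem to belong to the first. Indeed, inviscid swirl-free flows transport the scalar $(\curl u)_\theta/r$, and so they conserve a quantity equivalent to the enstrophy. The theorem is a joint effect of the wall and of the curvature of the ring. In section \ref{sec-ex} we show that (\ref{universal}) is false with free boundary conditions, and also for planar no-slip flow in a disc. We stress that we do not decide the density question for planar no-slip flows, nor for three-dimensional flows without symmetry.

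The proof has two ingredients. The first is a virial identity (Lemma \ref{lem-virial}), in which a linear functional of the vorticity increases at a rate comparable to the energy. It takes the place of the gauge function of \cite{Goodman,GT,KM}. Identities of this kind underlie the theorem of Jiu and Xin \cite{JX} that there are no nonzero compactly supported steady swirl-free Euler flows, and the monotonicity of the vertical moment found by Choi and Jeong \cite{CJ}. In a container, the increase must be offset by a flux of vorticity from the wall.

The second ingredient is a bound on this flux. For steady Euler flows in $H^1_0$, the corresponding fact is that the pressure is constant on each boundary component (see \cite{Amick}). We need a quantitative statement for unsteady viscous flows. A boundary layer cutoff in the manner of Kato \cite{Kato}, averaged over its thickness, gains one logarithm of the Reynolds number, and this just fails to exclude global solutions. We gain almost a further half power of the logarithm by following the particles that cross the layer (Lemma \ref{lem-cross}). Here we use that the mollified vorticity is nearly transported, in the spirit of \cite{CET,DL}. Averaging commutators over logarithmically many scales is a known device, see \cite{BJ,BCDJ,HS}, and we prove the version that we need. The final summation over dyadic energy levels follows \cite{GT,KM}.

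In what follows, $c$ denotes a positive constant which depends only on $D$, and whose value may vary. Fields on $\Omega$ are extended by zero, and integrals in $x$ are over $\mathbb R^3$ unless a domain is indicated.

Section \ref{sec-proof} contains the proof of Theorem \ref{main} and an estimate of the size of the attractor. Section \ref{sec-ex} treats flows with swirl, free boundary conditions and planar flows. In section \ref{sec-disc} we interpret the proof physically and list some open problems. Two technical lemmas are proved in the appendix.

\bigskip

\section{Proof of Theorem \ref{main}}\label{sec-proof}
Replacing $u(t)$ by $\nu^{-1}u(t/\nu)$ and $f$ by $\nu^{-2}f$, we may assume $\nu=1$. With a view to section \ref{sec-ex}, we allow swirl in the estimates. Thus $u$ is a solution with values in $\mathcal H$, the force is $f=-\Delta g$ with $g\in\mathcal V$, and $G:=\|g\|$. The energy equality gives
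\begin{align}\label{energy}
\frac{d}{dt}|u|_2^2+\|u\|^2\leq G^2.
\end{align}
With the Poincar\'e inequality $\lambda_1|u|_2^2\leq\|u\|^2$, this yields only exponential decay of large solutions. We shall show that, on average in time, large solutions satisfy a Poincar\'e inequality with a much smaller constant.

\subsection{The mollified vorticity and a virial identity}
Let $d(x)=\dist(x,\mathbb R^3\setminus\Omega)$. Note that the sets $\{d\leq s\}$ contain the exterior of $\Omega$. Fix a smooth radial function $\rho\geq0$ with integral one, supported in the unit ball, and put
\begin{align*}
\rho_\ell(x)=\ell^{-3}\rho(x/\ell),\qquad u^\ell=\rho_\ell*u,\qquad
\tau_\ell=(u\otimes u)^\ell-u^\ell\otimes u^\ell .
\end{align*}
The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem-strip}
There is $h_0=h_0(D)>0$, with $4h_0\leq\inf_\Omega r$, such that every $u\in\mathcal V$ satisfies
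\begin{align}\label{strip1}
\int_{\{d\leq2s\}}|u^\ell|^2dx\leq cs^2\|u\|^2\quad\text{for }0<\ell\leq s\leq h_0,
\end{align}
and, for $0<\ell\leq s\leq h/2$ and $h\leq h_0$,
\begin{align}\label{strip2}
\int_{\{s\leq d\leq2s\}}\ \max_{|x'-x|\leq h}|u^\ell(x')|^2\,dx\leq c\,sh\log^2(h/\ell)\,\|u\|^2 .
\end{align}
\end{lemma}

\begin{lemma}\label{lem-comm}
Every $u\in H^1(\mathbb R^3)^3$ satisfies
\begin{align}\label{comm}
|\nabla\tau_\ell|_1\leq c\,\ell\|u\|^2,\qquad
\int_0^\infty|\nabla^2\tau_\ell|_1^2\,\frac{d\ell}{\ell}\leq c\|u\|^4 .
\end{align}
\end{lemma}

Let $0<\ell\leq h_0$, and set
\begin{align*}
v=u^\ell,\qquad \xi=r^{-1}(\curl v)_\theta=r^{-1}(\partial_zv_r-\partial_rv_z).
\end{align*}
The field $v$ is axisymmetric and divergence free in $\mathbb R^3$. Both $v$ and $\tau_\ell$ vanish outside the $h_0$-neighborhood of $\Omega$, on which $r$ lies between two positive constants. Since $u$ is continuous in time with values in $L^2$, they are continuous in $(t,x)$, together with all their spatial derivatives. We write $\dot w=\partial_tw+v\cdot\nabla w$ for the derivative along the flow of $v$, and we recall the identity
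\begin{align}\label{curlid}
r^{-1}\big(\curl[(v\cdot\nabla)v]\big)_\theta=v\cdot\nabla\xi-r^{-2}\partial_z(v_\theta^2).
\end{align}

If $d(x)>\ell$, then $\curl(\rho_\ell(x-\cdot)e)$ is an admissible test field in (\ref{NSE}) for each constant vector $e$. Hence $\xi$ is of class $C^1$ in $(t,x)$ on $\{d>\ell\}$, and there
\begin{align}\label{xi}
\dot\xi=r^{-2}\partial_z(v_\theta^2)+Q+R,
\end{align}
where
\begin{align*}
Q=-r^{-1}(\curl\dv\tau_\ell)_\theta,\qquad R=r^{-1}\big(\Delta\curl(u-g)^\ell\big)_\theta .
\end{align*}
From the definitions,
\begin{align}\label{basic}
|\xi|\leq c|\nabla v|,\qquad |Q|\leq c|\nabla^2\tau_\ell|,\qquad |R|_1\leq c\,\ell^{-2}(\|u\|+G),
\end{align}
and $|\nabla v|_2\leq\|u\|$.

Fix $a=a(D)>0$ such that $3ar^2\leq1$ on the $h_0$-neighborhood of $\Omega$. Our gauge function is
\begin{align*}
\Psi=z(1+ar^2).
\end{align*}

\begin{lemma}\label{lem-virial}
At each time,
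\begin{align*}
\int\xi\,v\cdot\nabla\Psi\,dx=\int\big[(r^{-2}-a)v_r^2+2av_z^2\big]dx\geq2a\big(|v|_2^2-|v_\theta|_2^2\big).
\end{align*}
\end{lemma}

\begin{proof}
None of the three expressions depends on $v_\theta$, and $v_re_r+v_ze_z$ is divergence free. So we may assume $v_\theta=0$. Let
\begin{align*}
\phi=\curl(r^{-1}\Psi e_\theta)=-(r^{-1}+ar)e_r+2az\,e_z .
\end{align*}
By (\ref{curlid}) and integration by parts,
\begin{align*}
\int\xi\,v\cdot\nabla\Psi\,dx&=-\int\Psi\,v\cdot\nabla\xi\,dx\\
&=-\int(v\cdot\nabla)v\cdot\phi\,dx=\int v\cdot(v\cdot\nabla)\phi\,dx .
\end{align*}
The last integrand is $(r^{-2}-a)v_r^2+2av_z^2$, and $r^{-2}-a\geq2a$ on the support of $v$.
\end{proof}

\subsection{The flux through a layer near the wall}
For $h>0$, let $\chi_h$ be the Lipschitz function equal to $0$ on $\{d\leq h\}$, to $(d-h)/h$ on $\{h\leq d\leq2h\}$, and to $1$ on $\{d\geq2h\}$. The following lemma estimates the flux of a nearly transported quantity. A particle which returns to the side of a layer that it came from contributes little to the flux. A particle which crosses slowly spends a long time in the layer, and so it is controlled by a space-time $L^2$-norm. Particles which cross quickly are counted near the inner face of the layer, where the velocity is small.

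\begin{lemma}\label{lem-cross}
Let $I$ be a compact time interval, let $\ell<s\leq h/2$, and put $\Sigma=\{s<d<2h\}$. Define
\begin{align*}
\Lambda(t,x)=\max_{|x'-x|\leq h}|v(t,x')|,\qquad
\Lambda^*(t,x)=\sup_{J}\frac1{|J|}\int_J\Lambda(t',x)\,dt',
\end{align*}
where the supremum is over the intervals $J\subset I$ containing $t$. If $w\in C^1(I\times\{d>\ell\})$ vanishes at both endpoints of $I$, then for every $\eta>0$,
\begin{align}\label{cross}
\Big|\int_I\!\int w\,v\cdot\nabla\chi_h\,dxdt\Big|
&\leq\int_I\!\int_\Sigma\big(|\dot w|+\eta w^2\big)dxdt\notag\\
&\quad+\frac1{\eta h}\int_I\!\int\Lambda^*\,|v\cdot\nabla\chi_s|\,dxdt .
\end{align}
\end{lemma}

\begin{proof}
Let $X(t,y)$ be the flow of $v$ on $I$, which preserves Lebesgue measure in $\mathbb R^3$. Fix $y$, and write
\begin{align*}
X(t)=X(t,y),\qquad W(t)=w(t,X(t)),\qquad Y(t)=\chi_h(X(t)).
\end{align*}
Let $J=(\alpha,\beta)$ be a connected component of the open set of interior times of $I$ at which $X(t)\in\Sigma$. We claim that
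\begin{align}\label{claim}
\Big|\int_JWY'dt\Big|&\leq\int_J\big(|W'|+\eta W^2\big)dt\notag\\
&\quad+\frac1{\eta h}\int_J\Lambda^*(t,X(t))\Big|\frac{d}{dt}\chi_s(X(t))\Big|dt .
\end{align}

Let $|W|$ attain its minimum $\mu$ over $\overline J$ at $t_*$. Integration by parts gives
\begin{align*}
\int_JWY'dt&=W(t_*)\big(Y(\beta)-Y(\alpha)\big)\\
&\quad+\int_\alpha^{t_*}W'\,\big(Y(\alpha)-Y\big)dt+\int_{t_*}^\beta W'\,\big(Y(\beta)-Y\big)dt .
\end{align*}
Since $0\leq Y\leq1$, it follows that
\begin{align}\label{c1}
\Big|\int_JWY'dt\Big|\leq\int_J|W'|dt+\mu\,|Y(\beta)-Y(\alpha)| .
\end{align}
If $\alpha$ or $\beta$ is an endpoint of $I$, then $\mu=0$. Otherwise $d(X(\alpha))$ and $d(X(\beta))$ belong to $\{s,2h\}$, and if they are equal then $Y(\alpha)=Y(\beta)$. In these cases (\ref{claim}) follows from (\ref{c1}).

In the remaining case the path joins $\{d=s\}$ and $\{d=2h\}$. We have
\begin{align}\label{c2}
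\mu\leq\eta\mu^2|J|+\frac1{\eta|J|}\leq\eta\int_JW^2dt+\frac1{\eta|J|}.
\end{align}
Let $t\in J$ be any time at which $x=X(t)$ satisfies $d(x)\leq2s$. One end of the path lies at distance at least $2h-2s\geq h$ from $x$. Follow the path from time $t$ towards that end, until it first meets the sphere of radius $h$ about $x$. Along this piece the speed at time $t'$ is at most $\Lambda(t',x)$. Therefore
\begin{align*}
h\leq\int_J\Lambda(t',x)\,dt'\leq|J|\,\Lambda^*(t,X(t)).
\end{align*}
The Lipschitz function $\chi_s(X(t))$ has total variation at least one on $J$, and its derivative vanishes when $d(X(t))>2s$. Consequently,
\begin{align}\label{c3}
\frac1{|J|}\leq\frac1h\int_J\Lambda^*(t,X(t))\Big|\frac{d}{dt}\chi_s(X(t))\Big|dt .
\end{align}
Now (\ref{c1})--(\ref{c3}) give (\ref{claim}).

By Rademacher's theorem and the preservation of measure, $\frac{d}{dt}\chi_h(X)=(v\cdot\nabla\chi_h)(t,X)$ for almost every $(t,y)$, and the same holds for $\chi_s$. Also $W'=\dot w(t,X)$, and $\nabla\chi_h=0$ almost everywhere outside $\Sigma$. We sum (\ref{claim}) over the components $J$, integrate in $y$, and change variables to $x=X(t,y)$. This gives (\ref{cross}).
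\end{proof}

\subsection{Estimates for large solutions and for the attractor}
Put
\begin{align*}
\delta_N=N^{-3/2}\log N .
\end{align*}
The following proposition is the key estimate. What matters for Theorem \ref{main} is that $\sum_N\delta_N<\infty$.

\begin{proposition}\label{prop-key}
There are $c_0$ and $N_0$, depending only on $D$, with the following property. Let $u$ be an axisymmetric solution on $I=[t_0,t_0+T]$, where $0<T\leq1$, and let $\kappa(t)=\sin^2(\pi(t-t_0)/T)$. Then, for every real $N\geq N_0$,
\begin{align}\label{key}
\int_I\kappa|u|_2^2\,dt\leq c_0\Big(\int_I|u_\theta|_2^2\,dt+\delta_N\int_I(\|u\|^2+G^2)\,dt+\frac{e^{17N}}{T}\Big).
\end{align}
\end{proposition}

\begin{proof}
Throughout the proof $N$ is large in terms of $D$, and we write
\begin{align*}
Z=\int_I(\|u\|^2+G^2)\,dt,\qquad E=\delta_NZ+\frac{e^{17N}}{T}.
\end{align*}

(1) \emph{Choice of the scales.}
By (\ref{comm}) and Minkowski's inequality,
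\begin{align*}
\int_0^\infty\Big(\int_I|\nabla^2\tau_\ell|_1\,dt\Big)^2\frac{d\ell}{\ell}\leq cZ^2 .
\end{align*}
The interval $[e^{-4N},e^{-3N}]$ has measure $N$ with respect to $d\ell/\ell$. So we can fix $\ell$ in this interval such that
\begin{align*}
\int_I|Q|_1\,dt\leq cN^{-1/2}Z .
\end{align*}
Next, let $h_j=e^{-N}(2N^{10})^{-j}$ and $n=\lfloor N/\log(2N^{10})\rfloor$. The layers $\{2h_{j+1}<d<2h_j\}$, $0\leq j<n$, are disjoint, and $1/n\leq cN^{-1}\log N$. Hence one of them, which we denote by $\Sigma=\{s<d<2h\}$, satisfies
\begin{align}\label{Qsmall}
\int_I\!\int_\Sigma|Q|\,dxdt\leq c\,\delta_NZ .
\end{align}
The numbers $\ell,s,h$ depend on the solution and on $I$, but not on $t\in I$. Since $h_n\geq e^{-2N}$, they obey
\begin{align}\label{scales}
e^{-4N}\leq\ell\leq e^{-3N},\qquad e^{-2N}\leq s=N^{-10}h,\qquad h\leq e^{-N}.
\end{align}

We record two consequences. By (\ref{strip1}),
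\begin{align}\label{near}
\int_I\!\int_{\{d\leq2h\}}\big(|v||\nabla v|+h^{-1}|v|^2\big)dxdt\leq chZ\leq cE .
\end{align}
By (\ref{basic}), the bound $|\kappa'|\leq\pi/T$, and $T\leq1$,
\begin{align}\label{linear}
\int_I\big(|R|_1+|\kappa'|\,|\xi|_1\big)dt
&\leq\frac{c\,e^{8N}}{T}\int_I(\|u\|+G)\,dt\leq c\,e^{8N}\Big(\frac ZT\Big)^{1/2}\notag\\
&\leq c\Big(e^{-N}Z+\frac{e^{17N}}{T}\Big)\leq cE .
\end{align}

\smallskip

(2) \emph{Estimate of the vorticity flux.}
Let $w=\kappa\Psi\xi$. By (\ref{xi}), on $I\times\{d>\ell\}$ we have
\begin{align}\label{wdot}
\dot w=\kappa\,\xi\,v\cdot\nabla\Psi+\kappa\Psi r^{-2}\partial_z(v_\theta^2)+\kappa\Psi Q+\Psi(\kappa R+\kappa'\xi).
\end{align}
The first two terms on the right are bounded pointwise by $c|v||\nabla v|$. Thus (\ref{Qsmall}), (\ref{near}) and (\ref{linear}) imply
\begin{align*}
\int_I\!\int_\Sigma|\dot w|\,dxdt\leq cE .
\end{align*}
We apply Lemma \ref{lem-cross} with $\eta=N^{-2}$. The integral of $\eta w^2$ is at most $cN^{-2}Z$. For the last term in (\ref{cross}), note that $\nabla\chi_s$ is supported in $\{s\leq d\leq2s\}$ and that $|\nabla\chi_s|\leq1/s$. By (\ref{strip1}),
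\begin{align*}
\int_I\!\int|v\cdot\nabla\chi_s|^2dxdt\leq cZ .
\end{align*}
The Hardy-Littlewood maximal inequality in $t$, for each fixed $x$, together with (\ref{strip2}) and $\log(h/\ell)\leq3N$, gives
\begin{align*}
\int_I\!\int_{\{s\leq d\leq2s\}}(\Lambda^*)^2dxdt\leq c\int_I\!\int_{\{s\leq d\leq2s\}}\Lambda^2dxdt\leq c\,shN^2Z .
\end{align*}
So the last term in (\ref{cross}) is at most $cN^3(s/h)^{1/2}Z=cN^{-2}Z$. Altogether,
\begin{align}\label{flux}
\Big|\int_I\!\int w\,v\cdot\nabla\chi_h\,dxdt\Big|\leq cE .
\end{align}

\smallskip

(3) \emph{The virial balance.}
Multiply (\ref{wdot}) by $\chi_h$ and integrate over $I\times\mathbb R^3$. Since $\dv v=0$ and $w$ vanishes at the endpoints of $I$, the left-hand side becomes $-\int_I\int w\,v\cdot\nabla\chi_h\,dxdt$, which is bounded by (\ref{flux}). The last term on the right is bounded by (\ref{linear}).

In the term containing $Q$ we integrate by parts once. By (\ref{comm}) and (\ref{scales}),
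\begin{align*}
\Big|\int\chi_h\Psi Q\,dx\Big|
&=\Big|\int\dv\tau_\ell\cdot\curl(r^{-1}\chi_h\Psi e_\theta)\,dx\Big|\\
&\leq\frac{c\,\ell}{h}\|u\|^2\leq c\,e^{-N}\|u\|^2 .
\end{align*}
Similarly,
\begin{align*}
\Big|\int\chi_h\Psi r^{-2}\partial_z(v_\theta^2)\,dx\Big|\leq c|v_\theta|_2^2+\frac ch\int_{\{d\leq2h\}}|v|^2dx ,
\end{align*}
and the time integral of the last term is bounded by (\ref{near}). We conclude that
\begin{align*}
\int_I\kappa\int\chi_h\,\xi\,v\cdot\nabla\Psi\,dxdt\leq c\int_I|v_\theta|_2^2\,dt+cE .
\end{align*}
By (\ref{near}) again, removing the factor $\chi_h$ changes the left-hand side by at most $cE$. Lemma \ref{lem-virial} then yields
\begin{align*}
\int_I\kappa|v|_2^2\,dt\leq c\int_I|v_\theta|_2^2\,dt+cE .
\end{align*}
Since $|u-v|_2\leq\ell\|u\|$, we obtain (\ref{key}).
\end{proof}

\begin{lemma}\label{lem-step}
Let $T_N=8c_0\delta_N$. There is $N_1=N_1(D)$ such that, for all $N\geq N_1$, we have $T_N\leq1$, and every axisymmetric solution on $I=[t_0,t_0+T_N]$ satisfies
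\begin{align}\label{step}
|u(t_0+T_N)|_2^2\leq\frac14|u(t_0)|_2^2+2T_NG^2+2c_0\max_I|u_\theta|_2^2+e^{18N}.
\end{align}
\end{lemma}

\begin{proof}
Write $T=T_N$. By (\ref{energy}), we have $|u(t)|_2^2\geq|u(t_0+T)|_2^2-TG^2$ for $t\in I$, and
\begin{align*}
\int_I(\|u\|^2+G^2)\,dt\leq|u(t_0)|_2^2+2TG^2 .
\end{align*}
We insert these bounds in (\ref{key}) and divide by $\int_I\kappa\,dt=T/2$. This gives
\begin{align*}
|u(t_0+T)|_2^2-TG^2&\leq2c_0\max_I|u_\theta|_2^2\\
&\quad+\frac14\big(|u(t_0)|_2^2+2TG^2\big)+\frac{2c_0e^{17N}}{T^2}.
\end{align*}
The last term is at most $e^{18N}$ when $N$ is large.
\end{proof}

The energy inequality bounds the radius of the attractor by a multiple of the Grashof number. Lemma \ref{lem-step} shows that in a ring this order is never attained by swirl-free flows, whatever the shape of the force.

\begin{theorem}\label{thm-ball}
Let $\nu>0$, $f\in V'$ and $G=\nu^{-2}\|f\|_{V'}$. If $G$ is sufficiently large in terms of $D$, then
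\begin{align*}
\sup_{u_0\in\mathcal A}|u_0|_2\leq c\,\nu G\,\frac{(\log\log G)^{1/2}}{(\log G)^{3/4}} .
\end{align*}
\end{theorem}

\begin{proof}
Take $\nu=1$ and $N=\frac1{18}\log G$, and let $m=\sup_{\mathcal A}|u_0|_2^2<\infty$. Since $S(T_N)\mathcal A=\mathcal A$ and there is no swirl, (\ref{step}) gives $m\leq\frac14m+2T_NG^2+G$. Hence $m\leq c\,\delta_NG^2$.
\end{proof}

\subsection{Finite life span backward in time}
We now iterate Lemma \ref{lem-step}, with $N$ adapted to the current size of the solution.

\begin{proposition}\label{prop-univ}
Let $u$ be an axisymmetric solution on $[0,\infty)$, with $\nu=1$, and let $M=\sup_{t\geq0}|u_\theta(t)|_2$. Then
\begin{align*}
|u(t)|_2\leq c(G+M)+c\,e^{c\Phi(t)}\quad\text{for all }t>0 .
\end{align*}
\end{proposition}

\begin{proof}
Set
\begin{align*}
K=\frac{G^2}{\lambda_1}+\frac83(G^2+c_0M^2),\qquad B_k=\{\varphi\in\mathcal H:\ |\varphi|_2^2\leq K+2^k\}.
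\end{align*}
By (\ref{energy}) and the Poincar\'e inequality, a solution which enters $B_k$ remains there.

For an integer $k\geq k_0(D)$, define $N\geq N_1$ by $e^{18N}=2^{k-1}$, and let $\sigma_k=T_N$. Then $\sigma_k\leq ck^{-3/2}\log k$. If $u(t)\in B_{k+1}$, then (\ref{step}) gives
\begin{align*}
|u(t+\sigma_k)|_2^2\leq\frac14(K+2^{k+1})+\frac34K+2^{k-1}=K+2^k ,
\end{align*}
that is, $u(t+\sigma_k)\in B_k$. The initial value lies in $B_k$ for all large $k$. Hence, for every $n\geq k_0$, the solution enters $B_n$ no later than the time
\begin{align*}
\sum_{k\geq n}\sigma_k\leq c_1n^{-1/2}\log n ,
\end{align*}
where $c_1$ depends only on $D$.

Given $t>0$, take $n=\lceil c_2(1+\Phi(t))\rceil$, where $c_2=c_2(D)$ is large. Then $c_1n^{-1/2}\log n\leq t$. This is clear for $t\geq1$. For $t\leq1$ it holds because
\begin{align*}
\frac{\log n}{n^{1/2}}\leq\frac{\log(c_2\Phi(t))}{(c_2\Phi(t))^{1/2}}\leq\frac{\log c_2+4}{c_2^{1/2}}\,t .
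\end{align*}
So $|u(t)|_2^2\leq K+2^n$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Inequality (\ref{universal}) is Proposition \ref{prop-univ} with $M=0$, written in the original variables.

Recall that, for $t>0$, the map $S(t)$ sends bounded sets to relatively compact sets. Indeed, a sequence of solutions with bounded data is bounded in $L^2(0,t;V)\cap H^1(0,t;V')$. By the Aubin-Lions lemma, a subsequence converges in $H$ at some time $t'<t$, and then also at time $t$, by the continuity of $S(t-t')$. Since $S(t/2)H$ is bounded, the set $S(t)H=S(t/2)S(t/2)H$ is relatively compact. It is nowhere dense because $H$ has infinite dimension. This proves (i).

Let $B=S(1)H$. If $u_0\in S(t)H$ with $t>1$, then $u_0\in S(t-1)B$. The set $B$ is bounded, so it is attracted by the compact set $\mathcal A$. Therefore, if $u_0\in S(t)H$ for arbitrarily large $t$, then $u_0\in\mathcal A$. This proves (ii).
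\end{proof}

\bigskip

\section{Additional Examples}\label{sec-ex}
We now vary in turn the class of flows, the boundary condition and the geometry, to see what each of them contributes to Theorem \ref{main}.

\subsection{Axisymmetric flows with swirl}
Gavrilov \cite{Gavrilov} constructed smooth compactly supported steady axisymmetric Euler flows with swirl. So no virial identity can control the whole energy in this class. Nevertheless, the size of the meridional part of the data is forgotten at once.

\begin{theorem}\label{thm-swirl}
Let $\nu>0$, $f\in\mathcal V'$ and $u_0\in\mathcal H$. Then the solution of (\ref{NSE}) satisfies
\begin{align*}
|u(t)|_2\leq C|u_\theta(0)|_2+\frac C\nu\|f\|_{\mathcal V'}+C\nu\,e^{C\Phi(\nu t)}\quad\text{for all }t>0,
\end{align*}
where $C$ depends only on $D$. Consequently, a global axisymmetric solution with $\liminf_{t\to-\infty}|u_\theta(t)|_2<\infty$ is bounded, and so lies on the global attractor in $\mathcal H$.
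\end{theorem}

\begin{proof}
Let $\nu=1$ and $\Gamma=ru_\theta$. The map $\varphi\mapsto r^2\varphi_\theta e_\theta$ is bounded on $\mathcal V$ and symmetric on $\mathcal H$. Testing (\ref{NSE}) with $r^2u_\theta e_\theta$, we obtain
\begin{align*}
\frac12\frac{d}{dt}|\Gamma|_2^2+\int\Gamma\,u\cdot\nabla\Gamma\,dx
+\int\Big[\nabla\Big(\frac\Gamma r\Big)\cdot\nabla(r\Gamma)+\frac{\Gamma^2}{r^2}\Big]dx\leq cG|\nabla\Gamma|_2 .
\end{align*}
The first integral vanishes and the second equals $|\nabla\Gamma|_2^2$. The Poincar\'e and Gronwall inequalities give $|\Gamma(t)|_2^2\leq|\Gamma(0)|_2^2+cG^2$. Thus Proposition \ref{prop-univ} applies with $M\leq c(|u_\theta(0)|_2+G)$. For the last assertion, use the estimate with a sequence of initial times tending to $-\infty$ along which $|u_\theta|_2$ is bounded.
\end{proof}

\subsection{Free boundary conditions}
Let $D$ be smooth and $f=0$, and consider swirl-free flows with the boundary conditions $u\cdot n=0$ and $\curl u=0$. For regular solutions, $\zeta=r^{-1}(\curl u)_\theta$ vanishes on $\partial\Omega$ and satisfies
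\begin{align*}
\partial_t\zeta+u\cdot\nabla\zeta=\nu\big(\Delta\zeta+2r^{-1}\partial_r\zeta\big).
\end{align*}
It follows that $\frac{d}{dt}|\zeta|_2^2=-2\nu|\nabla\zeta|_2^2\leq0$, while $\frac{d}{dt}|u|_2^2=-2\nu|r\zeta|_2^2$. Hence
\begin{align*}
|u(t)|_2^2\geq|u_0|_2^2-c\,\nu t\,|\zeta(0)|_2^2 .
\end{align*}
Fix a nonzero smooth $u_0$ with compact support, and a time $t>0$ so small that the right-hand side is positive. Replacing $u_0$ by large multiples of itself, we see that the range of the semigroup at this time is unbounded. So (\ref{universal}) depends on the no-slip condition.

\subsection{Planar flow in a disc}
Let $j$ be a positive zero of the Bessel function $J_1$, and let $\varphi(x)=J_1(j|x|)\,x^\perp/|x|$ in the unit disc of $\mathbb R^2$. Then $-\Delta\varphi=j^2\varphi$, the field $(\varphi\cdot\nabla)\varphi$ is a gradient, and $\varphi$ vanishes on the boundary. Thus every multiple of $e^{-\nu j^2t}\varphi$ is a global solution of the unforced planar NSE with the no-slip condition. Moreover, if $f$ is a multiple of $\varphi$, then $f/(\nu j^2)$ is a steady solution. The planar analogues of Theorems \ref{main} and \ref{thm-ball} are therefore false in the disc.

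On the other hand, both theorems hold in the solid torus whose cross-section is a unit disc centered at any distance greater than one from the axis. The planar problem is the formal limit of these problems as the distance tends to infinity. So an arbitrarily slight bending changes the backward behavior completely.

\bigskip

\section{Discussion}\label{sec-disc}
The remarks in this section are heuristic, and they are not used in the proofs.

\subsection{Physical interpretation}
A vortex ring cannot stand still. It moves along the axis in a direction fixed by the sign of its circulation, so the moment $\iint z\,(\curl u)_\theta\,drdz$ increases for either sign. Lemma \ref{lem-virial} is a coercive form of this fact. A flow which survives in a container for many turnover times must therefore keep exchanging vorticity with the wall. By Lighthill's relation \cite{Lighthill}, this requires a tangential pressure gradient $P$ on the wall, of the order of the energy.

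At high Reynolds number $Re$, such a gradient is balanced at distance $y$ from the wall by a Reynolds stress of order $Py$. The corresponding eddies have velocity $(Py)^{1/2}$, as in Stratford's layer \cite{Stratford}. Each dyadic range of $y$ then holds enstrophy of order $P$, and the total is $P\log Re$. By itself this gives $\frac{d}{dt}\log|u|_2\approx-\log|u|_2$, which allows global solutions with doubly exponential backward growth.

However, the vorticity $(P/y)^{1/2}$ of these eddies varies with $y$, whereas a particle keeps its value of $(\curl u)_\theta/r$ until viscosity acts on it. In an enstrophy cascade \cite{Kraichnan} this takes a number of turnover times which is roughly logarithmic in $Re$, and the enstrophy stored in the meantime produces a second logarithmic factor. Proposition \ref{prop-key} captures enough of this factor to make the time of descent from infinite energy finite.

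\subsection{Open problems}
We do not expect the rate in (\ref{universal}) to be sharp. A laminar boundary layer under a flow of speed $U$ dissipates energy at the rate $\nu^{1/2}U^{5/2}$, which suggests a bound of order $t^{-2}$. Our proof also uses that $\overline\Omega$ avoids the axis, and we do not know whether (\ref{universal}) holds in a ball. Finally, we do not know whether the swirl can be dropped from the right-hand side in Theorem \ref{thm-swirl}, or whether the range of the planar no-slip semigroup is dense in a general bounded domain. In both of these cases there are compactly supported steady Euler flows, which rule out our virial argument.

\bigskip

\section{Appendix}
It remains to prove Lemma \ref{lem-strip} and Lemma \ref{lem-comm}.

\subsection{The proof of Lemma \ref{lem-strip}}
\begin{proof}
For $x\in\mathbb R^3$, write $\bar x=(r,z)$. Then $|\bar x-\bar x'|\leq|x-x'|$ and $d(x)=\dist(\bar x,\mathbb R^2\setminus D)$. Define $U(\bar x)=|u(x)|$, with $U=0$ outside $D$. Then $U\in H^1_0(D)$ and $|\nabla U|_{L^2(\mathbb R^2)}\leq c\|u\|$. We denote planar discs by $B(q,h)$.

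Since $\partial D$ is covered by finitely many Lipschitz graphs, the following standard facts hold for $0<s\leq h\leq h_0$, provided $h_0$ is small:
\begin{enumerate}[(a)]
\item $\int_{\{\dist(\cdot,\partial D)\leq3s\}}U^2\leq cs^2\int_{\mathbb R^2}|\nabla U|^2$;
\item for $q\in\partial D$, the set $B(q,h)\setminus D$ has area at least $h^2/c$;
\item for $q\in\mathbb R^2$, the set $B(q,7h)\cap\{\dist(\cdot,\partial D)\leq2s\}$ has area at most $csh$.
\end{enumerate}
By Jensen's inequality, $|u^\ell|^2\leq\rho_\ell*|u|^2$. So the left-hand side of (\ref{strip1}) is at most $\int_{\{d\leq3s\}}|u|^2dx$, and (\ref{strip1}) follows from (a).

To prove (\ref{strip2}), let $s\leq d(x)\leq2s\leq h$ and $|x'-x|\leq h$. Let $m_k$ be the mean of $U$ over the disc $B^k=B(\bar x',2^k\ell)$, and choose $n$ such that $3h\leq2^n\ell<6h$. Then $B^n\subset B(\bar x,7h)$ and $n\leq c\log(h/\ell)$.

The points within distance $\ell$ of $x'$ project into $B^0$, and their angles $\theta$ lie in an interval of length $c\ell$. Hence $|u^\ell(x')|\leq cm_0$. The planar Poincar\'e inequality gives, for $0\leq k\leq n$,
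\begin{align}\label{poinc}
\frac1{|B^k|}\int_{B^k}|U-m_k|\leq c\,|\nabla U|_{L^2(B(\bar x,7h))}.
\end{align}
Therefore each difference $|m_k-m_{k-1}|$, $1\leq k\leq n$, is bounded by a constant times the right-hand side of (\ref{poinc}). The same is true of $m_n$. Indeed, $\bar x'$ lies within $2h$ of a point $q\in\partial D$, so $B^n\supset B(q,h)$, and by (b) the function $U$ vanishes on a fixed fraction of $B^n$. Summing these bounds, we get
\begin{align*}
\max_{|x'-x|\leq h}|u^\ell(x')|^2\leq c\log^2(h/\ell)\int_{B(\bar x,7h)}|\nabla U|^2 .
\end{align*}
We integrate over $\{s\leq d\leq2s\}$. Fubini's theorem and (c) then give (\ref{strip2}).
\end{proof}

\subsection{The proof of Lemma \ref{lem-comm}}
\begin{proof}
For $\varphi,\psi\in H^1(\mathbb R^3)^3$, put
\begin{align*}
\tau(\varphi,\psi)=(\varphi\otimes\psi)^\ell-\varphi^\ell\otimes\psi^\ell,\qquad
[\varphi]=\min\{|\varphi|_2,\ \ell|\nabla\varphi|_2\}.
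\end{align*}
Then $\tau(\varphi,\psi)(x)$ equals
\begin{align*}
\frac12\iint\rho_\ell(x-y)\rho_\ell(x-y')\,\big(\varphi(y)-\varphi(y')\big)\otimes\big(\psi(y)-\psi(y')\big)\,dydy' .
\end{align*}
For $j=1,2$, the integral in $x$ of $|\nabla_x^j(\rho_\ell(x-y)\rho_\ell(x-y'))|$ is at most $c\ell^{-j-3}$, and it vanishes if $|y-y'|>2\ell$. Also $|\varphi(\cdot+e)-\varphi|_2\leq2[\varphi]$ for $|e|\leq2\ell$. By the Cauchy-Schwarz inequality,
\begin{align}\label{bilinear}
|\nabla^j\tau(\varphi,\psi)|_1\leq c\,\ell^{-j}[\varphi][\psi],\qquad j=1,2 .
\end{align}
Taking $j=1$ and $\varphi=\psi=u$ gives the first inequality in (\ref{comm}).

For the second, write $u=u^-+u^+$, where $u^-$ contains the frequencies $|k|\leq1/\ell$ and $u^+$ contains the others. Then
\begin{align*}
\tau_\ell=\tau(u^-,u^-)+\tau(u^-,u^+)+\tau(u^+,u).
\end{align*}
To the last two terms we apply (\ref{bilinear}) with $j=2$. For the first term we use
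\begin{align*}
\partial_i\tau(u^-,u^-)=\tau(\partial_iu^-,u^-)+\tau(u^-,\partial_iu^-),
\end{align*}
and then (\ref{bilinear}) with $j=1$. The result is
\begin{align*}
|\nabla^2\tau_\ell|_1\leq c\|u\|\big(\ell|\nabla^2u^-|_2+\ell^{-1}|u^+|_2\big).
\end{align*}
Finally, Plancherel's theorem gives
\begin{align*}
&\int_0^\infty\big(\ell^2|\nabla^2u^-|_2^2+\ell^{-2}|u^+|_2^2\big)\frac{d\ell}{\ell}\\
&\qquad=\int|\hat u(k)|^2\Big(|k|^4\int_0^{1/|k|}\ell\,d\ell+\int_{1/|k|}^\infty\ell^{-3}d\ell\Big)dk=\|u\|^2 ,
\end{align*}
and the second inequality in (\ref{comm}) follows.
\end{proof}

\end{document}
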